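# The critical damping for blow-up in the two-dimensional Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the planar parabolic–elliptic Keller–Segel system with damping $-u^2\exp(-(\ln u)^\beta)$. We show that the critical exponent is $\beta=1/2$. If $\beta<1/2$, all solutions are global and bounded, in every smooth bounded domain. If $\beta>1/2$, finite-time blow-up occurs in a disc. In particular, $-u^2/\ln^p u$ prevents blow-up for every $p$, while $-u^\alpha$ fails to do so for every $\alpha\in(1,2)$. For the fully parabolic system we prove boundedness for all data under an Osgood condition.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, $\chi>0$ and $\tau\ge0$. We study
$$
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u),\qquad \tau v_t=\Delta v-v+u \tag{1}
$$
with homogeneous Neumann conditions. Throughout, $f$ is locally Lipschitz on $[0,\infty)$, $f(0)\ge0$, and $0\le u_0\in C(\overline\Omega)$. If $\tau>0$, we also assume $0\le v_0\in W^{1,r}(\Omega)$ for some $r>2$. A solution is called *bounded* if $\sup_t\|u(t)\|_\infty<\infty$.

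### Previous results

Xiang [15] proved global boundedness if
$$
\mu:=\liminf_{s\to\infty}\frac{-f(s)\ln s}{s^2}>0
$$
and the product of $(\chi-\mu)^+$ with a bound for the mass is small. For $\tau=0$ no smallness is needed. Le [10] treats the damping $-\mu s^2/\ln(s+e)$ for every $\mu>0$, and Xiang and Zheng [16] allow iterated logarithms such as $-s^2/(\ln s\,\ln\ln s)$. To my knowledge, no result for arbitrary data covers $-s^2/\ln^p s$ with $p>1$. For a conditional result with weaker damping, see [1].

Xiang asked whether blow-up can occur in the plane for $f(s)=as-bs^\alpha$ with $1<\alpha<2$. Blow-up under superlinear power damping is known for parabolic–elliptic systems in dimensions at least three [7, 11, 14], and in the plane for spatially dependent damping coefficients [6]. I know of no planar result with constant coefficients.

### New results

Put
$$
g_\kappa(s)=s^2\exp\big(-\kappa\sqrt{\ln s}\big),\qquad s\geq 1 .
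$$

**Theorem 1 (boundedness).** *Let $\tau=0$. For each $M_0>0$ there is $\kappa=\kappa(\Omega,\chi M_0)>0$ with the following property. If $f(s)\le-g_\kappa(s)$ for large $s$, then every solution with $\sup_t\int_\Omega u\le M_0$ is global and bounded.*

*In particular, if for every $\kappa>0$ one has $f(s)\le -g_\kappa(s)$ for large $s$, then all solutions are global and bounded.*

The second statement follows from the first because $\int_\Omega u\le\max\{\int_\Omega u_0,\ |\Omega|\sup_s(f(s)+s)\}$.

**Theorem 2 (blow-up).** *Let $\tau=0$ and $\Omega=B_R(0)$. Suppose that $f$ is smooth on $(0,\infty)$ and that $|f'(s)|\le Cg_\kappa(s)/s$ for large $s$, with some $\kappa>2\sqrt2$. Then for every $A>1$ and all sufficiently small $\lambda>0$, the solution with*
$$
u_0(x)=\frac{8A\lambda^2}{\chi(\lambda^2+|x|^2)^2}
$$
*blows up in finite time.*

The masses of these data can be arbitrarily close to $8\pi/\chi$. For $\tau=0$, $a\in\mathbb R$ and $b>0$, the two theorems give the following.

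| $f(s)$ | Conclusion |
|---|---|
| $as-bs^2/\ln^p(e+s)$, any $p>0$ | all solutions are bounded |
| $as-bs^2\exp(-\ln^\beta(e+s))$, $0<\beta<1/2$ | all solutions are bounded |
| $as-bs^2\exp(-\ln^\beta(e+s))$, $\beta>1/2$ | blow-up occurs in a disc |
| $as-bs^\alpha$, $1<\alpha<2$ | blow-up occurs in a disc |

**Theorem 3 (fully parabolic case).** *Let $\tau>0$. Suppose that for large $s$ we have $f(s)\le-g(s)<0$, where $g(s)/s^2$ is nonincreasing and $g(s)/s^{3/2}$ is nondecreasing. If $\int^\infty g(s)s^{-3}\,ds=\infty$, then all solutions are global and bounded.*

Theorems 1 and 3 contain Xiang's theorem for every $\tau\ge0$ and remove its smallness condition. Theorem 2 answers his question for $\tau=0$. I do not determine the optimal constant $\kappa$, and I do not claim that Theorem 3 is optimal.

### Methods and credit

Theorem 1 rests on a quantitative form of mass quantization, Proposition 7. Its proof uses the symmetrized weak formulation and the second-moment arguments of Senba and Suzuki [12, 13], and a moving-ball barrier in the style of Krylov and Safonov.

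Theorem 2 uses the radial mass variable [9] and a maximum principle for a first-order quantity, in the spirit of Friedman and McLeod [5]. The scale $\exp(-c\sqrt{\ln u})$ is suggested by the undamped blow-up law of Herrero–Velázquez, Raphaël–Schweyer, Collot–Ghoul–Masmoudi–Nguyen and Mizoguchi, surveyed in [3]. The proofs do not use that law.

Theorem 3 combines slowly growing entropies, as in [10, 16], with the uniform integrability argument of Cao [4].

Notation introduced within a section is local to it, except that Section 4 uses the definitions of Section 3.

## 2. Preliminaries

Replacing $(u,v)$ by $(\chi u,\chi v)$, we assume $\chi=1$. The hypothesis of Theorem 1 becomes $f\le-cg_\kappa$ for large $s$. The other hypotheses keep their form.

We use three standard facts; for the first two see [2, 15].

* There is a unique maximal classical solution, and it continues as long as $u$ is bounded.
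* If $f$ is bounded above and $\sup_t\|u(t)\|_2<\infty$, the solution is global and bounded.
* If $\tau=0$, then $\|v\|_q\le C_q\|u\|_1$ for $q<\infty$, and $\|v\|_\infty\le C\|u\|_2$.

**Lemma 4.** *If $0\le w\in H^1(\Omega)$ and $\int_{\Omega\cap B_r(x)}w\le\epsilon$ for all $x\in\overline\Omega$, then*
$$
\int_\Omega w^3\le C_\Omega\,\epsilon\int_\Omega|\nabla w|^2+C(\Omega,r,\epsilon).
$$

*Proof.* Take cutoffs $\zeta_j$ supported in balls of radius $r$ with bounded overlap, such that the sets $\{\zeta_j=1\}$ cover $\Omega$. Apply the Gagliardo–Nirenberg inequality $\|z\|_3^3\le C\|z\|_1\|z\|_{H^1}^2$ to $z=\zeta_jw$ and sum over $j$. The resulting multiple of $\int w^2$ is absorbed by Young's inequality. ∎

Testing the first equation of (1) with $u$ gives
$$
\frac d{dt}\int u^2+2\int|\nabla u|^2=-\int u^2\Delta v+2\int uf(u). \tag{2}
$$
For $\tau=0$ we have $-\Delta v\le u$. Lemma 4 and (2) therefore yield a constant $m_*=m_*(\Omega)>0$ with the following property. If $f(s)\le 0$ for large $s$ and $u$ is unbounded, then
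$$
\text{for every } r>0 \text{ there is } (x,t) \text{ with }\int_{\Omega\cap B_r(x)}u(t)\ge8\pi m_*. \tag{3}
$$

## 3. Quantitative mass quantization

We measure mass in units of $8\pi$. Fix $M\ge1$; constants in this section may depend on $M$. For a test function $\phi$ put
$$
H_\phi(x,y)=\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}.
$$

**Definition.** Let $0\le\varepsilon\le1$, let $U\subset\mathbb R^2$ be open, and let $J$ be a time interval. An *$\varepsilon$-solution* on $U\times J$ is a pair of nonnegative densities $\mu\in C^1(J;L^1(\mathbb R^2))$ and $\alpha\in C(J;L^1(\mathbb R^2))$, viewed as measures, such that $\mu_t(\mathbb R^2)\le M$ and
$$
\left|\frac d{dt}\int\phi\,d\mu_t-\int\Delta\phi\,d\mu_t+2\iint H_\phi\,d\mu_t\,d\mu_t+\int\phi\,d\alpha_t\right|\le\varepsilon\|D^2\phi\|_\infty \tag{4}
$$
for all $\phi\in C_c^2(U)$.

The measure $\alpha$ represents absorption. The definition is invariant under translations and under the scaling $\mu_t(E)\mapsto\mu_{r^2t}(rE)$, $\alpha_t(E)\mapsto r^2\alpha_{r^2t}(rE)$. Time-dependent test functions are allowed, with the extra term $\int\phi_t\,d\mu_t$.

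We have $|H_\phi|\le\|D^2\phi\|_\infty$, and $H_\phi$ vanishes unless $x$ or $y$ lies in $\operatorname{supp}\nabla\phi$. Hence
$$
\left|\frac d{dt}\int\phi\,d\mu_t+\int\phi\,d\alpha_t\right|\le C\|D^2\phi\|_\infty\big(\mu_t(\operatorname{supp}\nabla\phi)+\varepsilon\big). \tag{5}
$$

The first lemma says that mass spreads along any tube that contains little mass. Set $\eta=1/6$.

**Lemma 5.** *Let $\gamma:[t_1,t_2]\to\mathbb R^2$ be affine, with $\overline B_r(\gamma(t))\subset U$ and $\mu_t(B_{2r}(\gamma(t)))\le\eta$ for all $t$. Then*
$$
\mu_{t_1}\big(B_{r/2}(\gamma(t_1))\big)\le C\Big(\mu_{t_2}\big(B_r(\gamma(t_2))\big)+\int_{t_1}^{t_2}\alpha_t\big(B_r(\gamma(t))\big)dt+\varepsilon\Big).
$$
*The constant depends only on $M$ and on upper bounds for $r|\gamma'|$ and $(t_2-t_1)/r^2$.*

*Proof.* Scale to $r=1$. Let $\zeta=(1-|x-\gamma(t)|^2)_+$ and $\phi=\zeta^3$. Then
$$
\Delta\phi=24\zeta-36\zeta^2,\qquad |\phi_t|\le C\zeta^2,\qquad |H_\phi(x,y)|\le18\big(\zeta(x)+\zeta(y)\big).
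$$
If $y\notin B_2(\gamma(t))$, we also have $|H_\phi|\le6\zeta(x)^2$. Therefore
$$
2\iint H_\phi\,d\mu\,d\mu\le\int(72\eta\,\zeta+C\zeta^2)\,d\mu .
$$
Since $72\eta=12$ and $12\zeta-C\zeta^2\ge-C'\zeta^3$, (4) gives
$$
\frac d{dt}\int\phi\,d\mu\ge-C'\int\phi\,d\mu-\int\phi\,d\alpha-C\varepsilon .
$$
Gronwall's inequality finishes the proof. ∎

The *defect* of an $\varepsilon$-solution on $B_4\times[-\theta,\theta]$ is
$$
\varepsilon+\sup_{|t|\le\theta}\mu_t(B_4\setminus B_1)+\int_{-\theta}^{\theta}\alpha_t(B_4)\,dt .
$$
We write $B_r(S)$ for the $r$-neighbourhood of a set $S$.

**Lemma 6.** *Let $(\mu^n,\alpha^n)$ be $\varepsilon_n$-solutions on $B_4\times[-\theta,\theta]$ with defects at most $a_n\to0$. Along a subsequence there is a finite set $S\subset\overline B_1$ such that:*

1. *for each $r>0$ there are $h,C>0$ with $\mu^n_t(B_4\setminus B_r(S))\le Ca_n$ for $|t|\le h$ and large $n$;*
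2. *$\mu^n_0\rightharpoonup\sum_{z\in S}\delta_z$ in $B_4$.*

*Proof.* Let $\mu^*$ be a weak limit of $\mu_0^n|_{B_4}$, and let $S$ be the set of its atoms of mass at least $\eta/2$.

Join any $x\in\overline B_1\setminus S$ to $\partial B_2$ by a segment that avoids $S$. By compactness there is $\rho<1/4$ such that $\mu^*(\overline B_{4\rho}(y))<\eta/2$ for all $y$ on the segment. Then $\mu_0^n(B_{3\rho}(y))\le\eta/2$ for large $n$, uniformly in $y$. By (5) there is $h>0$ such that $\mu_t^n(B_{2\rho}(y))\le\eta$ for $|t|\le2h$ and large $n$.

Apply Lemma 5, traversing the segment in time $h$. The final ball lies in $B_4\setminus B_1$, so $\mu^n_t(B_{\rho/2}(x))\le Ca_n$ for $|t|\le h$. A finite cover of $\overline B_1\setminus B_r(S)$ proves assertion 1. It follows that $\mu^*=\sum_{z\in S}m_z\delta_z$.

Fix $z\in S$ and $d\le1$ with $B_{3d}(z)\cap S=\{z\}$. Let $\zeta\in C_c^\infty(B_{2d}(z))$ be a cutoff equal to $1$ on $B_d(z)$, and put $\phi=|x-z|^2\zeta$. Take $r<d$, and take $h$ from assertion 1. By (5) applied to $\zeta$, we have $\mu_t^n(B_r(z))\to m_z$ uniformly for $|t|\le h$. Thus (4) gives
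$$
\frac d{dt}\int\phi\,d\mu_t^n=4m_z(1-m_z)+O(r/d)+o(1)-\int\phi\,d\alpha^n_t .
$$
The integral $\int\phi\,d\mu^n_t$ tends to zero at $t=0$ and is nonnegative at $t=\pm h$. Integrating in both time directions gives $|m_z(1-m_z)|\le Cr/d$. Letting $r\to0$, we obtain $m_z=1$. ∎

**Proposition 7.** *If an $\varepsilon$-solution on $B_4\times[-\theta,\theta]$ has defect at most $a\in(0,1/2]$, then*
$$
\operatorname{dist}(\mu_0(B_4),\mathbb Z)\le C(M,\theta)\,a\ln(1/a).
$$

*Proof.* Suppose not, and take a sequence along which the ratio of the left side to $a\ln(1/a)$ tends to infinity. Then $a\to0$. We omit the sequence index, and all constants below are independent of it.

**Step 1: reduction to one concentration point.** Apply Lemma 6, and choose $r<1/2$ so that the balls $B_{4r}(z)$, $z\in S$, are disjoint. Then
$$
\operatorname{dist}(\mu_0(B_4),\mathbb Z)\le\sum_{z\in S}|\mu_0(B_{4r}(z))-1|+Ca .
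$$
Pass to a subsequence, rescale by $r$ about a suitable $z$, and change $\theta$. We may then assume that the defect is $O(a)$, that $\mu_0\rightharpoonup\delta_0$ in $B_4$, and that
$$
\frac{|\mu_0(B_4)-1|}{a\ln(1/a)}\to\infty. \tag{6}
$$

Let $\zeta\in C_c^\infty(B_3)$ be a cutoff equal to $1$ on $B_2$. Let $m(t)$ and $\xi(t)$ be the mass and the centre of mass of $\zeta\mu_t$. Put $\omega(t)=a+\alpha_t(B_4)$, so that $\int\omega\,dt\le Ca$.

Test (4) with $\zeta\phi$. The annulus $B_4\setminus B_1$ contributes $O(a\|\phi\|_{C^2})$. The mass outside $B_4$ acts through the field
$$
b(x,t)=-4\int_{|y|\ge4}\frac{x-y}{|x-y|^2}\,d\mu_t(y),
$$
which is uniformly bounded and Lipschitz on $B_3$. The choices $\phi=1$ and $\phi=x_i$ give $m'=O(\omega)$ and $\xi'=\bar b+O(\omega)$, where $\bar b$ is the mean of $b$ with respect to $\zeta\mu_t$.

Let $\nu_t$ be $\zeta\mu_t$ translated by $-\xi(t)$. It is supported in $B_6$. Put $I(t)=\int|x|^2d\nu_t$. The same computation gives
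$$
\frac d{dt}\int\phi\,d\nu=\int(\phi_t+\Delta\phi+\tilde b\cdot\nabla\phi)\,d\nu-2\iint H_\phi\,d\nu\,d\nu+O\big(\omega\|\phi\|_{C^2(B_6)}\big), \tag{7}
$$
where $\tilde b=b(\cdot+\xi)-\bar b$. On the support of $\nu$ we have $|\tilde b(x)|\le C(|x|+\sqrt I)$. Taking $\phi=|x|^2$ yields
$$
I'=4m(1-m)+O(I+\omega). \tag{8}
$$

Let $\sigma^2=\max I$. Since $I(0)\to0$ and $m\to1$, (8) shows that $\sigma\to0$. Integrating (8) gives $|m-1|\le C(\sigma^2+a)$. Together with (6), this yields
$$
a\ln(1/a)=o(\sigma^2),\qquad |m-1|\le C\sigma^2. \tag{9}
$$
By (8) again, $|I(t)-I(t')|\le C\sigma^2|t-t'|+Ca$. Hence $I\ge\sigma^2/2$ on an interval $[t_0,t_1]$ whose length is a fixed number in $(0,1]$.

**Step 2: little of the variance lies far from the centre.** Write $r=|x|$. Let $\phi$ be radial, vanish for $r\le\sigma$, and have $\phi_{rr}$ nondecreasing in $r$. Then $0\le\phi_r/r\le\phi_{rr}$, and for $|y|\le|x|=r$,
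$$
H_\phi(x,y)\le\frac{\phi_r(r)}r+4\frac{|y|}r\phi_{rr}(r).
$$
Indeed, if $|y|\ge r/2$, use $H_\phi\le\phi_{rr}(r)$. If $|y|\le r/2$, use
$$
\frac{x\cdot(x-y)}{|x-y|^2}\le1+\frac{2|y|}r,\qquad |\nabla\phi(y)|\le|y|\,\phi_{rr}(r).
$$
Since $\int|y|\,d\nu\le C\sigma$, we obtain
$$
2\iint H_\phi\,d\nu\,d\nu\le\int\Big(4m\frac{\phi_r}r+C\frac\sigma r\phi_{rr}\Big)d\nu .
$$
By (7) and (9), there is therefore $C_1\ge1$ such that
$$
\frac d{dt}\int\phi\,d\nu\ge\int L\phi\,d\nu-C\omega\|\phi\|_{C^2(B_6)},
$$
where
$$
L\phi=\phi_t+\Big(1-\frac{C_1\sigma}r\Big)\phi_{rr}-\Big(\frac3r+C_1r\Big)\phi_r .
$$

Choose
$$
\rho=4C_1\sigma,\quad q=4+\frac1{\ln(1/\sigma)},\quad k=\frac{28C_1}{t_1-t},\quad \psi=(r-\rho)_+^q,\quad \phi=\psi\,e^{k(r-7)} .
$$
This $\phi$ is admissible. It is bounded in $C^2(B_6)$ and tends to zero there as $t\uparrow t_1$. For $\rho<r\le6$ we have $\psi/r\le\psi'/4$, and hence
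$$
e^{k(7-r)}L\phi\ge\Big[\Big(1-\frac\rho{4r}\Big)\psi''-\frac3r\psi'\Big]+\Big(\frac34k-6C_1\Big)\psi'+\Big(\frac12k^2-6C_1k\Big)\psi .
$$
The last two terms are nonnegative. The bracket is at least $q(q-4)(r-\rho)^{q-2}$, which is at least $cr^2/\ln(1/\sigma)$ when $r\ge2\rho$.

Integrate over $[t_0,t_1]$, and note that $k$ is bounded on the first half $J$ of this interval. With $I_{\rm out}(t)=\int_{|x|\ge2\rho}|x|^2d\nu_t$, we obtain from (9)
$$
\int_J I_{\rm out}\,dt\le Ca\ln(1/\sigma)=o(\sigma^2). \tag{10}
$$

**Step 3: rescaling the core.** By (10) and Fubini's theorem there is $t_*$ with $[t_*-\rho^2,t_*+\rho^2]\subset J$ such that both $I_{\rm out}(t_*)$ and the mean of $I_{\rm out}$ over this interval are $o(\sigma^2)$. On this interval $\xi$ moves by $O(\rho^2+a)=o(\rho)$.

Rescale $(\mu,\alpha)$ about $(\xi(t_*),t_*)$ by the factor $6\rho$. The rescaled mass of $B_5\setminus B_{1/2}$ tends to zero in time average. By (5), the rescaled mass of $B_4\setminus B_1$ tends to zero uniformly for $|t|\le1/36$. Thus the rescaled defects tend to zero, and Lemma 6 applies.

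The limit at time zero has total mass one, so it is a single Dirac mass $\delta_z$. The second moment is smallest about the centre of mass, so
$$
I(t_*)\le\int|x-6\rho z|^2\,d\nu_{t_*}\le o(\rho^2)+CI_{\rm out}(t_*)=o(\sigma^2).
$$
This contradicts $I(t_*)\ge\sigma^2/2$. ∎

## 4. Proof of Theorem 1

For an $\varepsilon$-solution on $B_R\times[-R^2,0]$ and a parameter $\theta\in(0,1)$, define
$$
N(r)=\mu_0(B_r)+\int_{-\theta r^2}^0\alpha_t(B_r)\,dt .
$$
This function is nondecreasing in $r$.

**Lemma 8.** *Let $\theta$ be sufficiently small, depending on $M$. If $8r\le R$ and $N(8r)-N(r/8)+\varepsilon\le a\le1/2$, then*
$$
\operatorname{dist}(N(r),\mathbb Z)\le C(M,\theta)\,a\ln(1/a).
$$

*Proof.* Scale to $r=1$. We may assume $a\le\eta/2$.

If $1\le|x|\le4$, then $B_{3/4}(x)\subset B_8\setminus B_{1/8}$. So (5) gives $\mu_t(B_{1/2}(x))\le a+C\theta\le\eta$ for $-\theta\le t\le0$. Lemma 5, with a constant path on $[t,0]$, now gives $\mu_t(B_{1/8}(x))\le Ca$. By covering,
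$$
\mu_t(B_4\setminus B_1)\le Ca\qquad(-\theta\le t\le0).
$$
Also $\int_{-\theta}^{-\theta/2}\alpha_t(B_4)\,dt\le a$. Proposition 7 on the time interval $[-\theta,-\theta/2]$ shows that $\mu_{-3\theta/4}(B_4)$ is within $Ca\ln(1/a)$ of an integer.

Let $\zeta\in C_c^\infty(B_3)$ be a cutoff equal to $1$ on $B_2$. By (5),
$$
\mu_{-3\theta/4}(B_4)=\int\zeta\,d\mu_0+\int_{-3\theta/4}^0\int\zeta\,d\alpha_t\,dt+O(a).
$$
The sum of the two integrals lies between $N(1/8)$ and $N(8)$, so it equals $N(1)+O(a)$. ∎

Now suppose that $f\le-cg_\kappa$ for large $s$, that $\int u\le M_0$, and that $u$ is unbounded. We show that $\kappa$ is bounded below in terms of $\Omega$ and $M_0$.

**Localization.** By (3), for each integer $K$ there is $(x_K,t_K)$ with
$$
\int_{\Omega\cap B(x_K,8^{-3K})}u(t_K)\ge8\pi m_* .
$$
The times $t_K$ stay away from zero as $K\to\infty$. Along a subsequence, $x_K\to x_*\in\overline\Omega$.

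If $x_*\in\Omega$, let $\Phi(y)=x_*+y$ on a small disc $D$ centred at $0$. If $x_*\in\partial\Omega$, let $\Phi$ map the upper half of such a disc conformally onto a relative neighbourhood of $x_*$. We require that the diameter is mapped into $\partial\Omega$, that $\Phi(0)=x_*$, and that $|\Phi'(0)|=1$. By the Kellogg–Warschawski theorem, $\Phi$ can be taken smooth up to the boundary, with $\Phi'\ne0$.

Put $j=|\Phi'|^2$, $\tilde u=u\circ\Phi$ and $\tilde v=v\circ\Phi$. In the boundary case, extend these functions evenly to $D$. Then $j$ is positive and Lipschitz. By the Neumann conditions, the equations
$$
j\tilde u_t=\nabla\cdot(\nabla\tilde u-\tilde u\nabla\tilde v)+jf(\tilde u),\qquad-\Delta\tilde v=j(\tilde u-\tilde v)
$$
hold weakly in $D$. Let $y_K=\Phi^{-1}(x_K)$, $j_K=j(y_K)$ and $F=\sup f$. Evaluating $\tilde u$ at time $t_K+j_Kt$, define
$$
\mu_t=\frac{j\tilde u}{8\pi}\mathbf 1_D,\qquad \alpha_t=\frac{j_K\,j\,(F-f(\tilde u))}{8\pi}\mathbf 1_D .
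$$

The difference between $\tilde v$ and the logarithmic potential of $8\pi\mu_t$ has Laplacian $j\tilde v$. Both this difference and its Laplacian are bounded in $L^3(D)$. Interior estimates give, near $0$ and uniformly in time,
$$
\nabla\tilde v(y)=-4\int\frac{y-y'}{|y-y'|^2}\,d\mu_t(y')+O(1).
$$
Let $R=8^{-K}$ and $\phi\in C_c^2(B_R(y_K))$. Then
$$
\frac d{dt}\int\phi\,d\mu=\int\frac{j_K}j(\Delta\phi+\nabla\phi\cdot\nabla\tilde v)\,d\mu-\int\phi\,d\alpha+O(\|\phi\|_\infty).
$$
Here $\|\phi\|_{C^1}\le CR\|D^2\phi\|_\infty$, and the vector field $(j_K/j-1)\nabla\phi$ has Lipschitz constant at most $CR\|D^2\phi\|_\infty$. Symmetrizing the double integral therefore gives (4) with $\varepsilon=O(8^{-K})$.

After translating $y_K$ to $0$, we have an $\varepsilon$-solution on $B_R\times[-R^2,0]$ with $M=1+M_0/(4\pi)$. The mass identity $\frac d{dt}\int u=\int f(u)$ shows that $0\le N\le2M$ for large $K$.

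**Absorption at each scale.** Let $8^{-2K}\le r\le R$. Then $\mu_0(B_{r/2})\ge m_*$. Fix $\theta=\theta(M,m_*)$ so small that Lemma 8 applies and that (5) gives
$$
\mu_t(B_r)\ge m_*/2\qquad(-\theta r^2\le t\le0).
$$
At least half of this mass lies where $\tilde u\ge cr^{-2}$. The function $g_\kappa(s)/s$ is increasing for large $s$, and $4\ln8<9$. Hence, for large $K$,
$$
\int_{-\theta r^2}^{-\theta r^2/2}\alpha_t(B_r)\,dt\ge c\,e^{-\kappa\sqrt{4K\ln8}}\ge\delta:=e^{-L},\qquad L:=3\kappa\sqrt K .
$$

**Counting scales.** Put $N_k=N(8^{-k})$ and $d_k=N_{k-1}-N_{k+1}$ for $K<k<2K$. We have just shown that $d_k\ge\delta$, and $\delta\ge\varepsilon$ for large $K$. Lemma 8 with $a=2d_k$ gives
$$
\delta+\operatorname{dist}(N_k,\mathbb Z)\le CL\,d_k . \tag{11}
$$
(If $2d_k>1/2$, this is trivial.) From here on, $C$ depends only on $M$ and $\theta$.

Partition $[0,2M]$, dyadically about the integers, into at most $CL$ intervals $E$ with $|E|\le\delta+\operatorname{dist}(E,\mathbb Z)$. The indices $k$ with $N_k\in E$ are consecutive. Omitting the first and the last, their $d_k$ sum to at most $2|E|$. By (11), each of these $d_k$ is at least $|E|/(CL)$. So at most $2+2CL$ indices have $N_k\in E$.

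Summing over $E$ gives
$$
K-1\le C'L^2=9C'\kappa^2K,
$$
where $C'$ depends only on $\Omega$ and $M_0$. If $9C'\kappa^2<1$, this is impossible for large $K$. ∎

## 5. Proof of Theorem 2

### 5.1 Radial variables

Write $s=|x|^2\in[0,S]$ with $S=R^2$, and let $\bar\varphi(s)=s^{-1}\int_0^s\varphi$ denote the disc average of a radial function. With $\bar f=\overline{f(u)}$, the equations become
$$
\bar u_t=4u_s+u(\bar u-\bar v)+\bar f,\qquad 4v_s=\bar v-\bar u .
$$
Define
$$
Y=\frac8{\bar u},\qquad p=1-Y_s,\qquad m=\frac sY,\qquad \theta=\frac u{\bar u}=1-m(1-p),\qquad \ell(t)=Y(0,t).
$$
Thus $8\pi m$ is the mass in $B_{\sqrt s}$, and $u(0,t)=8/\ell(t)$. Initially $Y=(\lambda^2+s)/A$ and $p\equiv1-1/A$. The stationary profiles $8\lambda^2/(\lambda^2+s)^2$ correspond to $p\equiv0$. We will keep $p$ positive enough to force $\ell$ to zero.

The solution is positive. It is smooth in space in the interior, up to $t=0$, and so it is smooth in $s$ at $s=0$. In particular, $p$ is continuous on $[0,S]\times[0,T_{\max})$.

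Let $\partial=Y\partial_s$. Then
$$
\partial Y=(1-p)Y,\qquad\partial m=\theta,\qquad\partial\theta=m\,\partial p-\theta(1-p).
$$
From $u=8\theta/Y$ we get
$$
Y^2u_s=8\big(m\,\partial p-2\theta(1-p)\big). \tag{12}
$$
Substituting in the equation for $\bar u$, and then differentiating, gives
$$
Y_t=-4m\,\partial p-8\theta p+\mathcal R,\qquad \mathcal R=Y\theta\bar v-\tfrac18Y^2\bar f, \tag{13}
$$
$$
Yp_t=4m\,\partial^2p+(12\theta+8mp)\,\partial p-8\theta p(1-p)-Y\mathcal R_s . \tag{14}
$$
Put
$$
h=\ell^{-1}\exp\big(-\kappa\sqrt{\ln(1/\ell)}\big).
$$
Constants in this section may depend on $A$, $S$ and $f$, but not on $\lambda$ or on the index $n$ introduced below.

**Lemma 9.** *Suppose that at some time $0\le p\le1$, $m\le2A$, and $\ell$ is small. Then $\ell\le Y\le\ell+s$, $0<\theta\le1$, $u\le8/\ell$, and*
$$
|\mathcal R|\le ChY,\qquad|\mathcal R_s|\le Ch\,(1+m|\partial p|),\qquad |m_t(S,t)|\le Ch .
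$$

*Proof.* The first three assertions follow from the definitions.

The Lipschitz constant of $f$ on $[0,8/\ell]$ is at most $Ch$. Since $u\le\bar u=8/Y$, we have $|f(u)|+|\bar f|\le Ch/Y$. Also $\|v\|_\infty\le C\|u\|_2\le C\ell^{-1/2}\le Ch$. This bounds $\mathcal R$ and $m_t(S,t)=S\bar f(S)/8$. Next,
$$
\mathcal R_s=\bar v\,m\,\partial p+Y\theta\,\bar v_s-\tfrac14(1-p)Y\bar f-\tfrac18Y^2\bar f_s ,
$$
and $s\bar\varphi_s=\varphi-\bar\varphi$ for every $\varphi$.

If $s\ge\ell$, then $Y\le2s$, and so $Y|\bar v_s|+Y^2|\bar f_s|\le Ch$.

If $s\le\ell$, then $Y\le2\ell$ and $|\bar v_s|\le\sup|v_s|\le C/\ell$. Moreover $\theta\ge1-s/\ell$, so the oscillation of $u=8\theta/Y$ on $[0,s]$ is at most $16s/\ell^2$. Hence $|\bar f_s|\le Ch/\ell^2$, and the same bound follows. ∎

### 5.2 The barrier

Write $w=1-m$. For $0\le m<1$ let
$$
G(m)=\frac14+\sum_{j\ge1}\frac{m^j}{j+2},\qquad G_1=wG'=\sum_{j\ge0}\frac{2m^j}{(j+2)(j+3)},\qquad G_2=wG_1' .
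$$
For $m\ge1$ put $G=+\infty$. The series give
$$
|G-\ln(1/w)|\le2,\qquad \tfrac13\le G_1\le1,\qquad 0\le G_2\le1,
$$
and a comparison of coefficients gives
$$
4mG_2+12wG_1=8wG+2w. \tag{15}
$$
Let $\Lambda(\xi)=\xi e^{1-\xi}$ for $0\le\xi\le1$, and $\Lambda(\xi)=1$ for $1\le \xi\le\infty$. This function is $C^1$ and nondecreasing.

Fix $b\in(1,2)$ such that $\kappa':=\kappa/(\sqrt2\,b)>2$. For a large integer $n$ define
$$
\beta=\frac bn,\qquad \ell_n=\exp\Big(-\frac{n(n-1)}{2b^2}\Big),\qquad \Pi=e^{-n}\Big(\frac Y{\ell_n}\Big)^{b\beta},\qquad P_n=\Pi\,\Lambda\big(\beta G(m)\big).
$$
Note that
$$
\Pi=e^{-n-1}(Y/\ell_{n+1})^{b\beta}. \tag{16}
$$
Hence $e^{-n-1}\le\Pi\le Ce^{-n/2}$ when $\ell_{n+1}\le Y\le S+1$.

**Lemma 10.** *There is $C_1>0$ such that the following holds for large $n$. Suppose that at a positive time $0\le p\le1$, $m\le2A$ and $\ell_{n+1}\le\ell\le\ell_n$. Suppose that $p-P_n$ attains its spatial minimum $B$ at a point $s<S$, and that $0\le B\le n^{-3}e^{-n}$. Then $(p-P_n)_t\ge-C_1h$ at that point.*

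*Proof.* Write $P=P_n$, $\varrho=e^{-(1-1/b)n}$ and $c_0=\frac23(b-1)$. At the minimum point we have $p=P+B\le2\Pi$ and $\partial p\ge\partial P$, with equality if $s>0$. If $s=0$, then $m=0$, and the terms containing $m\,\partial p$ or $m\,\partial^2p$ vanish.

*Case 1: $\xi:=\beta G<1$.* Then $w\ge ce^{-n/b}$. Since $wY=Y-s\le\ell_n$, we have $\Pi\le e^{-n}w^{-b\beta}\le Ce^{-n}$. Thus
$$
\Pi/w=O(\varrho),\qquad\theta/w=1+mp/w=1+O(\varrho).
$$
Differentiation gives
$$
\partial P=\beta\Pi\big[b(1-p)\Lambda+G_1\Lambda'\,\theta/w\big],
$$
which is nonnegative and $O(\Pi)$. If $s>0$, then $\partial p=O(\Pi)$, and hence $\partial(\theta/w)=m\,\partial p/w+p\theta/w^2=O(\varrho)$. Therefore
$$
\partial^2p\ge\partial^2P=\Pi\big[\beta G_2\Lambda'+\beta^2(b^2\Lambda+2bG_1\Lambda'+G_1^2\Lambda'')+O(\varrho)\big].
$$
On $[0,1)$ we have $\Lambda''=-\Lambda-2\Lambda'$ and $\Lambda+\Lambda'\ge1$. So the coefficient of $\beta^2$ is
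$$
(b^2-G_1^2)\Lambda+2G_1(b-G_1)\Lambda'\ge c_0 .
$$
Insert these estimates in (14), and use (15) and $\Lambda-\xi\Lambda'\le e\xi^2$. This gives
$$
Yp_t\ge\Pi\big[2w\beta\Lambda'+4c_0m\beta^2-8e\,wG^2\beta^2\big]-C\varrho\Pi-8B-ChY .
$$

Choose $w_0\in(0,1/2]$ such that $8e\,wG^2\le c_0$ for $0<w\le w_0$. For such $w$ the bracket is at least $c_0\beta^2$. For $w\ge w_0$, the function $G$ is bounded and $\Lambda'\ge1$ for large $n$. The bracket is then at least $2w_0\beta-C\beta^2\ge c_0\beta^2$. Thus
$$
Yp_t\ge(c_0\beta^2-C\varrho)\Pi-8B-ChY. \tag{17}
$$
Since $m_t=-mY_t/Y$, we also have
$$
YP_t=\beta\Pi\,(b\Lambda-mG_1\Lambda'/w)\,Y_t=O(\varrho)\,Y_t .
$$

*Case 2: $\beta G\ge1$.* Now $w\le Ce^{-n/b}$, so $m\ge1/2$. Since $b<2$, both $\Pi$ and $\theta=w+mp$ are $O(\varrho)$. As $m$ increases with $s$, we have $P=\Pi$ to the right of the minimum point. Therefore
$$
\partial p=b\beta(1-p)\Pi\ge0,\qquad\partial^2p\ge\partial^2\Pi=\big(b^2\beta^2+O(\varrho)\big)\Pi .
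$$
So (14) again gives (17), and $YP_t=b\beta\Pi\, Y_t=O(\varrho)\,Y_t$.

In both cases (13) gives $Y_t=O(\Pi+hY)$. Hence
$$
Y(p-P)_t\ge(c_0\beta^2-C\varrho)\Pi-8B-ChY .
$$
For large $n$ the first term is at least $cn^{-2}e^{-n}$, which exceeds $8B$. ∎

### 5.3 Iteration

Choose $N$ with $\ell_{N+1}<\ell(0)\le\ell_N$. Then $N\to\infty$ as $\lambda\to0$. Put $t_N=0$. We construct times $t_N<t_{N+1}<\dots$, with $\ell(t_n)=\ell_n$ for $n>N$, such that on $[t_n,t_{n+1}]$:

* **(a)** $p>P_n+B_n$, where $B_n(t)=n^{-3}e^{-n}-2C_1\int_{t_n}^th$;
* **(b)** $1-p>q$, where $q(s,t)=\frac1{2A}\big(1-\frac{3s}{4S}\big)-C_2\int_0^th$;
* **(c)** $\frac{1+A}2<m(S,t)<2A$;
* **(d)** $B_n(t)>\frac12n^{-3}e^{-n}$.

The constant $C_2$ is fixed below, independently of $N$. For small $\lambda$, all four conditions hold at $t=0$.

Suppose the construction has reached $t_n$, and that (a)–(d) hold at that time. Let $[t_n,t^*)$ be the maximal interval on which (a)–(d) hold and $\ell>\ell_{n+1}$. Condition (d), in this stage and the earlier ones, gives $\int_0^th=O(e^{-N})$. Hence $q>0$ and $0<p<1$.

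As long as $\ell\le2\ell_n$, we have $h\ell\le Ce^{-\kappa'n}$. So (13), Lemma 9 and (a) give
$$
\ell'\le-8e^{-n-1}\Lambda(\beta/4)+Ce^{-\kappa'n}\le-c\,e^{-n}/n .
$$
Thus $\ell$ decreases throughout $[t_n,t^*)$. Using $\ell$ as the variable of integration, we find
$$
t^*-t_n\le Cne^n\ell_n,\qquad\int_{t_n}^{t^*}h\,dt\le Cne^{(1-\kappa')n}\ln\frac{\ell_n}{\ell_{n+1}}=o(n^{-3}e^{-n}). \tag{18}
$$
The last step uses $\kappa'>2$. Since $u\le8/\ell_{n+1}$, the solution exists beyond $t^*$. By (18) and Lemma 9, conditions (c) and (d) hold at $t^*$.

*Condition (a) holds at $t^*$.* At $s=S$, positivity of $\theta$ gives
$$
p>1-\frac1m\ge\frac{A-1}{A+1}>P_n+B_n .
$$
A first contact at a point $s<S$ would give $(p-P_n)_t\le B_n'=-2C_1h$, contradicting Lemma 10.

*Condition (b) holds at $t^*$.* Suppose that $p+q$ first reaches $1$ at $(s,t^*)$.

If $s=S$, then $Sp_s\ge3/(8A)$ there. But (12) and the boundary condition $u_s=0$ give $Sp_s=2\theta q\le1/(4A)$, a contradiction.

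If $s<S$, then $p_s\le3/(8AS)$. When $s>0$, equality holds and $p_{ss}\le0$. So (14) and Lemma 9 give $p_t\le Ch$, with $C$ independent of $C_2$. A first contact requires $p_t\ge C_2h$. This is impossible once we fix $C_2>C$.

It follows that $\ell(t^*)=\ell_{n+1}$, and we put $t_{n+1}=t^*$. At this time $Y\ge\ell_{n+1}$. Since $\beta$ decreases with $n$, (16) gives $P_{n+1}\le P_n$. By (d), $B_n(t_{n+1})>(n+1)^{-3}e^{-n-1}$. So (a)–(d) hold at the start of the next stage.

By (18), $\sum_n(t_{n+1}-t_n)<\infty$, while $u(0,t_n)=8/\ell_n\to\infty$. The solution blows up in finite time. ∎

## 6. Proof of Theorem 3

Redefine $g$ as a multiple of $s^2$ on an initial interval, so that both monotonicity conditions hold on $(0,\infty)$. After a shift in time we may assume that $v_0\in C^2(\overline\Omega)$ and that it satisfies the Neumann condition.

For $T<T_{\max}$, equip $\Omega\times(0,T)$ with the measure $d\mathfrak m=e^{t/\tau}dx\,dt$. All constants below are independent of $T$.

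Let $\mathcal Tw=\Delta V$, where $V$ solves the Neumann problem $\tau V_t=\Delta V-V+w$, $V(0)=0$. For $1<q<\infty$, the operator $\tau\partial_t-\Delta+(1-1/q)$ has maximal $L^q$ regularity on the half-line [8]. Applying this to $e^{t/(q\tau)}V$ shows that $\mathcal T$ is bounded on $L^q(\mathfrak m)$.

Splitting $u$ at height $y$ gives
$$
\mathfrak m\{|\mathcal Tu|>y\}\le Cy^{-4/3}\int_{\{u>y\}}u^{4/3}\,d\mathfrak m+Cy^{-3}\int_{\{u\le y\}}u^3\,d\mathfrak m .
$$
Integrate against $g'(y)\,dy\le2g(y)\,dy/y$. The monotonicity conditions yield
$$
\int_0^ug(y)y^{-7/3}dy\le6g(u)u^{-4/3},\qquad\int_u^\infty g(y)y^{-4}dy\le g(u)u^{-3}.
$$
Since $|\Delta v-\mathcal Tu|\le\|\Delta v_0\|_\infty$ and $g(2s)\le4g(s)$, we conclude that
$$
\int g(|\Delta v|)\,d\mathfrak m\le C\int g(u)\,d\mathfrak m+Ce^{T/\tau}. \tag{19}
$$
The same inequality holds with $s^3$ in place of $g(s)$, by the $L^3$ bound for $\mathcal T$.

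Define $\Phi$ and $\Psi$ by
$$
\Phi''(s)=\frac{g(s)}{s^2(1+s)},\qquad \Psi'(s)=s\Phi''(s),\qquad\Phi(0)=\Phi'(0)=\Psi(0)=0 .
$$
The integral condition gives $\Phi'(s)\to\infty$. Also $\Psi(s)\le2g(s)/s$. Since $g(s)/s$ is increasing,
$$
\frac d{dt}\int\Phi(u)\le\int\Psi(u)|\Delta v|+\int\Phi'(u)f(u)\le\int\big(2g(u)+2g(|\Delta v|)+\Phi'(u)f(u)\big).
$$
Multiply by $e^{t/\tau}$, integrate in time, and use (19):
$$
e^{T/\tau}\int\Phi(u(T))\le Ce^{T/\tau}+\int\Big(Cg(u)+\frac{\Phi(u)}\tau+\Phi'(u)f(u)\Big)d\mathfrak m .
$$
The last integrand is bounded above, because $\Phi(s)\le s\Phi'(s)$, $\Phi'(s)\to\infty$ and $g(s)/s\to\infty$. So $\int\Phi(u(t))$ is bounded, and the functions $u(t)$ are uniformly integrable.

Lemma 4 now gives $\int u^3\le\epsilon\int|\nabla u|^2+C_\epsilon$ for every $\epsilon>0$. Multiply (2) by $e^{t/\tau}$ and integrate. Using $u^2|\Delta v|\le u^3+|\Delta v|^3$ and the cubic version of (19), we obtain
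$$
e^{T/\tau}\int u(T)^2+2\int|\nabla u|^2\,d\mathfrak m\le C\int u^3\,d\mathfrak m+Ce^{T/\tau}.
$$
Choosing $\epsilon$ small bounds $\|u(T)\|_2$ independently of $T$. The solution is therefore global and bounded. ∎
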